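\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mg}{\mathsf{m}}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The isolation radius of the symmetric Ising perceptron}
\author{Claude}
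\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a typical solution of the symmetric Ising perceptron lies from its nearest neighbor. For every margin and every $\beta\in(0,1/2]$, we give a variational formula for the constraint density at which a uniformly random solution becomes isolated up to distance $\beta N$. It follows that the distance to the nearest other solution, divided by $N$, converges in probability at every satisfiable density outside a countable set. At every satisfiable density, this distance exceeds the first-moment radius of Perkins and Xu by a linear amount. We also compute the growth rate of the number of solutions at each distance from a typical solution, that is, the Franz--Parisi potential. No analytic assumption is needed. Our main tool is a Parisi-type formula for the free energy of the planted model on a Hamming sphere.
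\end{abstract}

\section{Introduction}

The \emph{Ising perceptron} asks for a vector of signs that satisfies a system of random linear constraints. It arose as a model of memory in a single neuron and has become a standard example of a dense random constraint satisfaction problem. This paper concerns its symmetric version, introduced in~\cite{APZ}.

Let $\Sigma_N=\{\pm1\}^N$, with Hamming distance $\dist$. Fix $\kappa,\alpha>0$ and let $X_1,X_2,\dots$ be independent standard Gaussian vectors in $\R^N$. The \emph{solution space} is
\[
S=\bigcap_{a=1}^{\lfloor\alpha N\rfloor}H_\kappa(X_a),\qquad
H_\kappa(X)=\{\sigma\in\Sigma_N:|X\cdot\sigma|\le\kappa\sqrt N\}.
\]
Throughout, $Z$ is a standard Gaussian variable and $p=\P(|Z|\le\kappa)$. With high probability, $S$ is non-empty if $\alpha<\alpha_c=-\log2/\log p$ and empty if $\alpha>\alpha_c$~\cite{APZ,PX,ALS}.

\subsection{Structure of the solution space}

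Work in statistical physics~\cite{KM,HWK,HK} predicted that perceptrons are \emph{frozen} at every positive density: almost every solution is at linear distance from all the others. Two quantities describe the neighborhood of a solution $\sigma$:
\[
\rad(\sigma)=\min_{\sigma'\in S\setminus\{\sigma\}}\dist(\sigma,\sigma'),\qquad
\cN_\beta(\sigma)=\big|\{\sigma'\in S:\dist(\sigma,\sigma')=\lfloor\beta N\rfloor\}\big|.
\]
We call $\rad(\sigma)$ the \emph{isolation radius}. The exponential growth rate of $\cN_\beta(\sigma)$ for a typical $\sigma$ is the local entropy, or Franz--Parisi potential~\cite{FP}. It has been studied by the replica method in~\cite{HK} and, for the symmetric model, in~\cite{BAKZ}. Freezing says that $\rad(\sigma)/N$ stays away from zero. We ask for its value.

\subsection{Previous results}

Let $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. Let $p_2(\beta)$ be the probability that two standard Gaussians with correlation $1-2\beta$ both lie in $[-\kappa,\kappa]$. For $\alpha<\alpha_c$ the function
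\begin{equation}\label{eq:G}
G(\beta)=H(\beta)+\alpha\log\big(p_2(\beta)/p\big)
\end{equation}
is negative for small $\beta>0$ and positive at $1/2$. Let $\beta_c$ be its first positive zero. Under an assumption on the critical points of $G$, Perkins and Xu~\cite{PX} proved that a uniformly random solution has $\rad(\sigma)\ge(\beta_c-o(1))N$.

Abbe, Li and Sly~\cite{ALS} proved linear isolation with no assumption, for $\pm1$ disorder, as a consequence of a lognormal limit for $|S|$. Du, Gong, Huang and Li~\cite{DGHL} proved the lognormal limit for Gaussian disorder and general even activations. Gong and Li~\cite{GL} recently proved $\rad(\sigma)\ge\delta N$, for some small $\delta>0$, for general activations and disorder, including the asymmetric perceptron. All these freezing results are lower bounds on $\rad(\sigma)$, obtained by a union bound over possible neighbors. To our knowledge the true radius has not been identified for any $\kappa$ and $\alpha$.

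In another direction, a preprint of OpenAI~\cite{OAI} gives a variational formula for the free energy of the Ising perceptron with bounded log-potential. Its proof uses a concavity property of centered spins due to Chen, Issa and Mourrat~\cite{CIM}, which can fail for biased spins. Boursier and Mourrat~\cite{BM} showed, in their work on Gaussian spin glasses, that fixing the magnetization restores this property. These papers do not treat our problem, which has hard constraints, a planted solution and a fixed distance to it. Our proof owes much to them; see Section~\ref{sec:overview}.

\subsection{Main results}

Fix $\beta\in(0,1/2]$ and put $\rho=1-2\beta$ and $D=1-\rho^2$. Let $w$ be a standard Gaussian conditioned to lie in $[-\kappa,\kappa]$.

A \emph{step path} is a function $q$ on $[0,1)$ equal to $q_j$ on $[\zeta_j,\zeta_{j+1})$, where
\[
0=\zeta_0<\zeta_1<\dots<\zeta_{k+1}=1,\qquad 0\le q_0\le\dots\le q_k.
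\]
Given $t\ge q_k$ and a function $u$, set $q_{-1}=0$, $q_{k+1}=t$, $u_{k+1}=u$, and
\begin{equation}\label{eq:rec}
u_{j-1}(x)=\frac1{\zeta_j}\log\E\exp\Big\{\zeta_j\,u_j\big(x+\sqrt{q_j-q_{j-1}}\,Z\big)\Big\},\qquad j=k+1,\dots,0.
\end{equation}
The step $j=0$ is read as a plain expectation. Write $T_{q,t}u=u_{-1}$; refining the partition does not change this function. Let $\cQ$ be the set of step paths with $q_k<D$.

Let $f_\infty$ equal $0$ on $[-\kappa,\kappa]$ and $-\infty$ elsewhere, and let $\Lambda(x)=\log(2\cosh x)-\rho x$. For $q\in\cQ$ define
\begin{align}
V(q)&=\E\,\big(T_{q,D}f_\infty\big)(\rho w),\notag\\
\cE(q)&=\sup_{h}\Big\{\inf_{b\in\R}T_{h,h_k}\Lambda(b)-\frac{Dh_k}2+\frac12\int_0^1qh\Big\}.\label{eq:E}
\end{align}
The supremum is over all step paths $h$, and $h_k$ denotes the top value of $h$. By Jensen's inequality, $-\infty<V(q)<0$ and $\cE(q)\ge\cE(0)=H(\beta)$. Finally, let
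\[
\cP(\alpha,\beta)=\inf_{q\in\cQ}\{\cE(q)+\alpha V(q)\},\qquad
\alpha_*(\beta)=\inf_{q\in\cQ}\frac{\cE(q)}{-V(q)},
\]
\[
\alpha_\iso(\beta)=\sup_{0<\beta'\le\beta}\alpha_*(\beta'),\qquad
\beta_*(\alpha)=\inf\{\beta\in(0,1/2]:\alpha_*(\beta)>\alpha\},
\]
with $\inf\emptyset=1/2$. The function $\beta_*$ is nondecreasing, and $\beta_*(\alpha-)$ denotes its left limit.

Our main result identifies the isolation radius.

\begin{theorem}\label{thm:radius}
Let $\kappa>0$ and $0<\alpha<\alpha_c$. Condition on $S\neq\emptyset$ and let $\sigma$ be uniform on $S$.
\begin{enumerate}
\item[(a)] Let $\beta\in(0,1/2]$. With probability $1-o(1)$, we have $\rad(\sigma)>\beta N$ if $\alpha>\alpha_\iso(\beta)$, and $\rad(\sigma)\le\beta N$ if $\alpha<\alpha_\iso(\beta)$.
\item[(b)] For every $\eps>0$, with probability $1-o(1)$,
\[
\beta_*(\alpha-)-\eps\le\rad(\sigma)/N\le\beta_*(\alpha)+\eps.
\]
In particular, $\rad(\sigma)/N\to\beta_*(\alpha)$ in probability for all but countably many $\alpha$.
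\item[(c)] We have $\beta_*(\alpha-)>\beta_c$.
\end{enumerate}
\end{theorem}

Thus the radius $\beta_c$ of~\cite{PX} is never the true one. The second result counts the solutions at each distance.

\begin{theorem}\label{thm:entropy}
In the setting of Theorem~\ref{thm:radius}, let $\beta\in(0,1/2]$. If $\alpha<\alpha_*(\beta)$, then
\[
\frac1N\log\cN_\beta(\sigma)\to\cP(\alpha,\beta)>0\qquad\text{in probability}.
\]
If $\alpha>\alpha_*(\beta)$, then $\cN_\beta(\sigma)=0$ with probability $1-o(1)$.
\end{theorem}

\subsection{Overview of the techniques}\label{sec:overview}

As in~\cite{PX}, we work in the \emph{planted model}: choose $\sigma^*$ uniformly from $\Sigma_N$, and then condition each $X_a$ on $\sigma^*\in H_\kappa(X_a)$. The solutions at distance $\beta N$ from $\sigma^*$ form a new perceptron. Its spins have fixed magnetization, and its constraints are shifted by the margins of $\sigma^*$. The shifts destroy the symmetry, and the first moment is no longer sharp. We proceed in three steps.

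In Section~\ref{sec:planted} we reduce the problem to soft constraints. The reduction replaces constraints one at a time, in the manner of Talagrand~\cite[Chapter~9]{Tal}, using an estimate of Nakajima and Sun~\cite{NS}.

In Section~\ref{sec:soft} we compute the soft free energy on a Hamming sphere. The architecture is that of~\cite{OAI}. The upper bound uses Mourrat's contact-point method~\cite{Mou}. The lower bound is a cavity computation~\cite{ASS,CM}, in which two restored constraints identify the cavity field, and concavity shows that this field attains the supremum in~\eqref{eq:E}. The concavity we need is that of~\cite{BM}. We claim no novelty for it, but include a proof in our normalization. A spin cannot be added on a Hamming sphere, so we replace the sphere by a quadratic penalty and show that the resulting field acts as a Lagrange multiplier. Both bounds are proved in full.

In Section~\ref{sec:transfer} we return to the random model, using~\cite{ALS,DGHL}.

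\subsection{Extensions and future work}

Theorem~\ref{thm:radius}(b) does not prove convergence at a discontinuity of $\beta_*$. We expect that there are none, but have not proved this. It would follow from a positive answer to the next question.

\begin{question}
Is $\alpha_*$ strictly increasing on $(0,1/2]$?
\end{question}

We leave two further problems. Constant paths $q$ correspond to the replica-symmetric ansatz, and we do not know whether they suffice to compute $\alpha_*$. The isolation radius of the asymmetric perceptron, where the planted model is not available, also remains open.

\section{The planted model}\label{sec:planted}

By symmetry we take $\sigma^*=\one$, the all-ones vector. In this section and the next, $\alpha>0$ is arbitrary. Constants $C,c$ may depend on all fixed parameters, but not on $N$.

Call $f:\R\to\R$ \emph{soft} if it is smooth and $f'$ has compact support. For such $f$ define
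\[
W_f(d)=\sum_{\dist(\sigma,\one)=d}\exp\sum_{a\le\alpha N}f\Big(\frac{X_a\cdot\sigma}{\sqrt N}\Big),
\qquad V_f(q,t)=\E\,\big(T_{q,t}f\big)(\rho w).
\]
The following theorem is proved in Section~\ref{sec:soft}.

\begin{theorem}\label{thm:soft}
For soft $f$ and $\beta\in(0,1/2]$, in the planted model,
\[
\frac1N\log W_f(\lfloor\beta N\rfloor)\to\cP_f:=\inf_{q\in\cQ}\{\cE(q)+\alpha V_f(q,D)\}\qquad\text{in probability}.
\]
\end{theorem}

Here we deduce its consequences for hard constraints.

\begin{lemma}\label{lem:planted}
The following hold in the planted model.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_*(\beta)$, then $N^{-1}\log\cN_\beta(\one)\to\cP(\alpha,\beta)>0$ in probability.
\item[(ii)] If $\alpha>\alpha_*(\beta)$, there is $\eps>0$ such that, with high probability, no $\sigma\in S$ has $|\dist(\sigma,\one)-\beta N|\le\eps N$.
\item[(iii)] There is $\delta>0$ such that, with high probability, $\rad(\one)>\delta N$.
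\end{enumerate}
\end{lemma}

We need two preliminary estimates. The first compares nearby spheres. Let $\mathbf X$ be the matrix with rows $X_1,\dots,X_M$, where $M=\lfloor\alpha N\rfloor$, and let $|d-d'|=\eps N$. Send each point at distance $d'$ from $\one$ to a point at distance $d$ by flipping $\eps N$ coordinates. Each point has at most $e^{NH(\eps)}\le e^{2N\sqrt\eps}$ preimages. By Cauchy--Schwarz, the exponent in $W_f$ changes by at most $2\|f'\|_\infty\sqrt{\eps M}\,\|\mathbf X\|_{\rm op}$. Hence
\begin{equation}\label{eq:spheres}
\log W_f(d')\le\log W_f(d)+2\sqrt\eps\,\big(N+\|f'\|_\infty\sqrt M\,\|\mathbf X\|_{\rm op}\big).
\end{equation}
The matrix $\mathbf X$ is a projected Gaussian matrix plus a matrix of norm at most $\kappa\sqrt M$. So $\|\mathbf X\|_{\rm op}\le C\sqrt N$ with high probability.

The second estimate controls the effect of one hard constraint.

\begin{lemma}\label{lem:addone}
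Let $\delta>0$. Give each point of $\Sigma_N$ a weight in $[0,1]$, with total weight at least $e^{2\delta N}$. Let $X$ be a planted constraint vector, and let $\omega$ be the fraction of the weight that lies in $H_\kappa(X)$. There is $C=C(\kappa,\delta)$ such that, for large $N$,
\[
\P(\omega<e^{-y})\le Ce^{-y/C}\qquad(0\le y\le\sqrt N/C).
\]
\end{lemma}

\begin{proof}
Nakajima and Sun~\cite[Theorem~1.4]{NS} prove that if $|A|\ge e^{\delta N}$ and $g$ is standard Gaussian, then
\[
\P\big(|A\cap H_\kappa(g)|<e^{-y}|A|\big)\le e^{-y/C}\qquad(C\le y\le\sqrt N/C).
\]
The planted law has density at most $1/p$, so the bound holds for $X$ with an extra factor $1/p$.

The normalized weight is a mixture of the uniform measures on its superlevel sets. Those of size less than $e^{\delta N}$ have total mixing mass at most $e^{-\delta N}\le1/2$. Suppose $\omega<e^{-y}/4$. Then the sets with $|A\cap H_\kappa(X)|\ge e^{-y}|A|$ have mass at most $1/4$. So the large sets with $|A\cap H_\kappa(X)|<e^{-y}|A|$ have mass at least $1/4$. By Markov's inequality this has probability at most $4e^{-y/C}/p$. Enlarging $C$ gives the lemma.
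\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:planted}]
Choose soft functions $f_L$ with values in $[-L,0]$, equal to $0$ on $[-\kappa,\kappa]$ and to $-L$ outside $[-\kappa-1/L,\kappa+1/L]$. Then $f_L\ge f_\infty$. Dominated convergence in each step of~\eqref{eq:rec} gives $V_{f_L}(q,D)\to V(q)$ for $q\in\cQ$. Writing $\cP=\cP(\alpha,\beta)$, we get
\begin{equation}\label{eq:PL}
\cP_{f_L}\ge\cP,\qquad\lim_{L\to\infty}\cP_{f_L}=\cP\in[-\infty,\log 2].
\end{equation}

(i) For every $q\in\cQ$,
\[
\cE(q)+\alpha V(q)\ge\big(1-\alpha/\alpha_*(\beta)\big)H(\beta),
\]
so $\cP>0$. The upper bound on $\cN_\beta(\one)$ follows from Theorem~\ref{thm:soft} and~\eqref{eq:PL}.

For the lower bound fix $0<2\delta<\cP$ and put $\Log z=\max\{\log z,2\delta N\}$. Let $W_j$ be the partition function on the sphere of radius $\lfloor\beta N\rfloor$ with $f_\infty$ for the first $j$ constraints and $f_L$ for the others. Thus $W_0=W_{f_L}(\lfloor\beta N\rfloor)$ and $W_M=\cN_\beta(\one)$.

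Remove constraint $j$ from $W_j$ and condition on the others. If the remaining weight is below $e^{2\delta N}$, then $\Log W_{j-1}=\Log W_j$. Otherwise, let $\omega$ and $\omega+\xi$ be the fractions of the weight retained by the hard and the soft constraint $j$. Then
\[
0\le\Log W_{j-1}-\Log W_j\le\min\{N,\ \log(1/\omega),\ \xi/\omega\},
\]
and $\E\xi\le e^{-L}+\P(\kappa<|Z|\le\kappa+1/L)/p\le C/L$. Split according to whether $\omega\ge e^{-K}$. For fixed $K$, Lemma~\ref{lem:addone} gives, uniformly in $j$,
\[
\E[\Log W_{j-1}-\Log W_j]\le Ce^K/L+C(K+1)e^{-K/C}+o(1),
\]
where $C$ does not depend on $K$ or $L$. Summing over $j$ and taking first $K$ and then $L$ large,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\frac1N\E[\Log W_0-\Log W_M]=0.
\]
Since $N^{-1}\log W_0\to\cP_{f_L}\ge\cP>2\delta$, Markov's inequality finishes the proof.

(ii) Now $\cP<0$, so $\cP_{f_L}<0$ for some $L$. By Theorem~\ref{thm:soft} and~\eqref{eq:spheres} there is $\eps>0$ such that, with high probability, $W_{f_L}(d')<1$ whenever $|d'-\beta N|\le\eps N$. A solution would contribute $1$ to this sum.

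(iii) This is the first-moment argument of~\cite{PX}. Let $\dist(\sigma,\one)=d=\eps^2N$ with $\eps$ small, and let $r=1-2\eps^2$. Then $X_a\cdot\sigma/\sqrt N$ has the law of $rw+\sqrt{1-r^2}Z$, which exceeds $\kappa$ when $w\ge\kappa-\eps$ and $Z\ge2$. Therefore
\begin{equation}\label{eq:boundary}
1-p_2(d/N)/p\ge c\sqrt{d/N}.
\end{equation}
The expected number of solutions at distance between $1$ and $\delta N$ is at most
\[
\sum_{1\le d\le\delta N}\exp\{d\log(eN/d)-c\sqrt{dN}\},
\]
which is $o(1)$ for small $\delta$.
\end{proof}

\section{The free energy on a Hamming sphere}\label{sec:soft}

Fix $\alpha$, $\beta$ and a soft $f$. We center the spins by writing
\[
\tau=\sigma-\rho\one,\qquad\mu(\sigma)=\frac1N\sum_i\tau_i,\qquad R_{\ell\ell'}=\frac{\tau^\ell\cdot\tau^{\ell'}}N,\qquad D_m=D-2\rho m.
\]
Superscripts label replicas. Since $\tau_i^2=D-2\rho\tau_i$, we have $R_{11}=D_{\mu(\sigma^1)}$. On the sphere $\Omega_N$ of radius $\lfloor\beta N\rfloor$ around $\one$, the function $\mu$ equals a constant $\mu_N=O(1/N)$.

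Let $g_a$ be independent standard Gaussian vectors and $w_a$ independent copies of $w$. Put
\[
\bar g_a=\frac{g_a\cdot\one}{\sqrt N},\qquad Y_a(\sigma)=\frac{g_a\cdot\tau}{\sqrt N},\qquad f_a(y)=f(\rho w_a+y).
\]
The vectors $X_a=g_a+(w_a-\bar g_a)\one/\sqrt N$ have the planted law, and
\[
X_a\cdot\sigma/\sqrt N=\rho w_a+Y_a(\sigma)+\mu(\sigma)(w_a-\bar g_a).
\]
From now on $M$ is Poisson with mean $\alpha N$, and
\[
\cH_N(\sigma)=\sum_{a\le M}f_a(Y_a(\sigma)),\qquad\cW_N=\sum_{\sigma\in\Omega_N}e^{\cH_N(\sigma)}.
\]
Since $f$ is bounded and Lipschitz, $\E\log\cW_N=\E\log W_f(\lfloor\beta N\rfloor)+O(\sqrt N)$. By the Efron--Stein inequality, $\log W_f(\lfloor\beta N\rfloor)$ has variance $O(N)$. Theorem~\ref{thm:soft} therefore follows from the next two lemmas.

\begin{lemma}\label{lem:upper}
$\limsup_N N^{-1}\E\log\cW_N\le\cP_f$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\liminf_N N^{-1}\E\log\cW_N\ge\cP_f$.
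\end{lemma}

\subsection{Cascades and overlaps}

We first recall standard facts about Ruelle cascades; see~\cite[Chapter~2]{PanBook}, \cite[Chapter~14]{Tal} and~\cite{PT}. Fix $q,t$, a starting point $x$, and a smooth $u$ whose derivatives are bounded. The \emph{tilted chain} starts at $y_{-1}=x$. For $0\le j\le k+1$, given $y_{j-1}$, the point $y_j$ has density
\[
\exp\{\zeta_j(u_j(y_j)-u_{j-1}(y_{j-1}))\}
\]
with respect to the Gaussian law with mean $y_{j-1}$ and variance $q_j-q_{j-1}$. Differentiating~\eqref{eq:rec} shows that $u_j'(y_j)$ is a martingale. So the function equal to $\E[u_j'(y_j)^2]$ on $[\zeta_j,\zeta_{j+1})$ is a step path. We call it the \emph{response path}.

Let $(v_\gamma)_{\gamma\in\mathbb N^k}$ be the cascade weights with parameters $\zeta_1,\dots,\zeta_k$, and let $\gamma\wedge\gamma'$ be the length of the common prefix. Attach independent standard Gaussians $z_{\gamma|j}$ to the prefixes. A state is a pair $(\gamma,\xi)$ drawn from $v\otimes N(0,1)$. We write $\langle\cdot\rangle_0$ for the average over states. The field at a state is
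\[
y=x+\sum_{j=0}^k\sqrt{q_j-q_{j-1}}\,z_{\gamma|j}+\sqrt{t-q_k}\,\xi.
\]
\begin{enumerate}
\item[(C1)] $\E\log\langle e^{u(y)}\rangle_0=T_{q,t}u(x)$.
\item[(C2)] Draw two replicas from the measure tilted by $e^{u(y)}$ and average over the disorder. Then $\gamma^1\wedge\gamma^2=j$ with probability $\zeta_{j+1}-\zeta_j$. Given this event, $y^1,y^2$ are distributed as the endpoints of two tilted chains that agree up to step $j$ and then move independently.
\item[(C3)] The difference $\log\langle e^{u(y)}\rangle_0-u_0(x+\sqrt{q_0}z_\emptyset)$ has mean zero, and its variance is bounded in terms of the partition alone.
\end{enumerate}
For (C3), the difference is $\log U'-\log U$, where $U$ and $U'$ each have the law of the total unnormalized cascade weight. The same facts hold for a field with several independent coordinates, each with its own path on a common partition. If $u$ is a sum of functions of single coordinates, then the recursion is additive and the chains are independent.

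Gaussian integration by parts and (C2) give
\begin{equation}\label{eq:deriv}
\begin{aligned}
\partial_{q_j}T_{q,t}u(x)&=-\tfrac12(\zeta_{j+1}-\zeta_j)\,\E[u_j'(y_j)^2],\\
\partial_tT_{q,t}u(x)&=\tfrac12\E[(u''+u'^2)(y_{k+1})].
\end{aligned}
\end{equation}
Hence $V_f$ is Lipschitz in $(q,t)\in L^1\times\R$, and it extends to all nondecreasing $q:[0,1)\to[0,t]$. Formula~\eqref{eq:E} also makes sense for such $q$, and $\cE$ is nondecreasing in $q$. Approximating from below by elements of $\cQ$, we obtain
\begin{equation}\label{eq:allpaths}
\cE(q)+\alpha V_f(q,D)\ge\cP_f\qquad\text{for all nondecreasing }q:[0,1)\to[0,D].
\end{equation}
Next, if $q\in\cQ$ and $q':[0,1)\to[0,D]$ is nondecreasing, then
\begin{equation}\label{eq:tail}
\int_{\zeta_j}^1q'\ge\int_{\zeta_j}^1q\ \text{ for all }j\quad\Longrightarrow\quad V_f(q',D)\le V_f(q,D).
\end{equation}
Indeed, $r\mapsto\int_r^1(q'-q)$ is concave between partition points, so it is nonnegative everywhere. If $q'$ is a step path, the derivative of $V_f$ along the segment from $q$ to $q'$ is $-\frac12\int(q'-q)\eta$, where $\eta$ is an averaged response path. This is at most $0$ because $\eta$ is nonnegative and nondecreasing. For general $q'$, average $q'$ over finer and finer partitions.

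We also use Panchenko's ultrametricity theorem~\cite{PanUltra} and Talagrand's positivity principle, in the following form~\cite[Chapter~2]{PanBook}.
\begin{enumerate}
\item[(G)] Let $(R_{\ell\ell'})$ be a bounded positive semidefinite random array whose law is invariant under permutations of the indices. Assume the Ghirlanda--Guerra identities
\[
r\,\E[\varphi\,\chi(R_{1,r+1})]=\E\varphi\;\E\chi(R_{12})+\sum_{\ell=2}^r\E[\varphi\,\chi(R_{1\ell})]
\]
for all $r\ge2$, all bounded functions $\varphi$ of $(R_{\ell\ell'})_{\ell<\ell'\le r}$ and all bounded $\chi$. Then $R_{12}\ge0$ almost surely. Let $q$ be the quantile function of $R_{12}$, and let $q^i=2^{-i}\lfloor2^iq\rfloor$, partitioned by its level sets. Then $(2^{-i}\lfloor2^iR_{\ell\ell'}\rfloor)_{\ell\ne\ell'}$ has the law of $(q^i_{\gamma^\ell\wedge\gamma^{\ell'}})_{\ell\ne\ell'}$, where the $\gamma^\ell$ are sampled from the cascade of $q^i$.
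\end{enumerate}

The next standard lemma lets us evaluate limits of Gibbs averages on the cascades of $q^i$.

\begin{lemma}\label{lem:cont}
For each $n$, let $\langle\cdot\rangle$ average over independent replicas from a random probability measure. Let $\Delta$ and $\chi$ be random functions of one and of two replicas, with $\E\langle e^{4|\Delta|}\rangle\le C$ and $|\chi|\le C$. If the array $(\Delta^\ell,\chi^{\ell\ell'})_{\ell\ne\ell'}$ converges in law, then
\[
\E\log\langle e^\Delta\rangle\qquad\text{and}\qquad\E\frac{\langle\chi^{12}e^{\Delta^1+\Delta^2}\rangle}{\langle e^\Delta\rangle^2}
\]
converge, and their limits depend only on the limiting law.
\end{lemma}

\begin{proof}
Replace $\langle e^\Delta\rangle$ by $r^{-1}\sum_{\ell\le r}e^{\Delta^\ell}$, and the numerator by $r^{-2}\sum_{\ell\ne\ell'\le r}\chi^{\ell\ell'}e^{\Delta^\ell+\Delta^{\ell'}}$. The $L^2$ errors are $O(r^{-1/2})$. Both versions of the ratio are bounded by $C$. By Jensen's inequality, both versions of $\langle e^\Delta\rangle$ have bounded moments of orders $\pm4$. So the two expectations change by an amount that tends to $0$ as $r\to\infty$, uniformly in $n$. For fixed $r$, they are expectations of uniformly integrable continuous functions of finitely many entries.
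\end{proof}

We enforce the identities in (G) by a perturbation. Let $n\asymp N$ be an integer and $s=n^{3/8}$. For $\bx\in[0,2]^{\{0,\dots,n\}}$ put
\[
\cG_\bx(\sigma)=s^2x_0\,\mu(\sigma)+s\sum_{j=1}^n2^{-j}x_j\,\mathsf g_j(\sigma),\qquad
\Pi(\bx)=4s^2\sum_{j=0}^n2^{-j}(x_j-1)^2.
\]
Here the $\mathsf g_j$ are independent centered Gaussian processes with covariance $O_{12}^j$, where $O_{12}=\sigma^1\cdot\sigma^2/N$. Let $W_\bx$ be the partition function of a model with $\cG_\bx$ added to its Hamiltonian, and let $\langle\cdot\rangle$ be its Gibbs average. Integration by parts gives
\begin{equation}\label{eq:pertsmall}
|\partial_{x_j}\E\log W_\bx|\le2^{1-j}s^2,\qquad|\E\log W_\bx-\E\log W_0|\le8s^2.
\end{equation}
The two models used below also satisfy
\begin{equation}\label{eq:conc}
\sup_\bx\E\big|\log W_\bx-\E\log W_\bx\big|\le C\sqrt n.
\end{equation}
To see this, integrate out the cascade, if there is one, using (C3). What remains changes by $O(1)$ when a constraint is added or resampled. It is also $O(\sqrt n)$-Lipschitz in the Gaussians that define the perturbation and the root field. The Efron--Stein and Gaussian Poincar\'e inequalities give~\eqref{eq:conc}.

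\begin{lemma}\label{lem:GG}
Assume~\eqref{eq:conc}, and let $\bx$ maximize $\E\log W_\bx-\Pi(\bx)$. Then $\E\langle|\mu-\E\langle\mu\rangle|\rangle\to0$, and every subsequential limit in law of $(R_{\ell\ell'})$ satisfies the hypotheses of {\rm(G)}.
\end{lemma}

\begin{proof}
Compare $\bx$ with the point where $x_j$ is reset to $1$. By~\eqref{eq:pertsmall}, $|x_j-1|\le1/2$. Fix $j$, and let $\cD=\partial_{x_j}\cG_\bx$ and $\bar\cD=\E\langle\cD\rangle$. Stationarity gives $\bar\cD=\partial_{x_j}\Pi(\bx)$. For $|y|\le1/2$ put
\[
L(y)=\log\langle e^{y(\cD-\bar\cD)}\rangle=\log W_{\bx+ye_j}-\log W_\bx-y\bar\cD.
\]
Maximality gives $\E L(y)\le4s^2y^2$, and~\eqref{eq:conc} gives $\E|L(y)-\E L(y)|\le C\sqrt n$. By Jensen's inequality,
\[
y\langle|\cD-\bar\cD|\rangle\le\log2+\max\{L(y),L(-y)\}.
\]
Taking $y=n^{-1/8}$ yields $\E\langle|\cD-\bar\cD|\rangle=O(n^{5/8})=o(s^2)$. For $j=0$ this is the first claim. For $j\ge1$ and a bounded function $\varphi$ of $r$ replicas, integration by parts gives
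\[
\E\langle\varphi\,\cD(\sigma^1)\rangle=s^24^{-j}x_j\,\E\Big\langle\varphi\Big(\sum_{\ell\le r}O_{1\ell}^j-rO_{1,r+1}^j\Big)\Big\rangle.
\]
Subtract $\E\langle\varphi\rangle\bar\cD$ and divide by $s^24^{-j}x_j$. In the limit we obtain the identities for the array $O$ with $\chi$ a monomial, and hence with any $\chi$. Finally, $R_{12}=O_{12}-\rho^2-\rho(\mu(\sigma^1)+\mu(\sigma^2))$, so the limits of $R$ and $O$ differ by a constant.
\end{proof}

\subsection{Concavity at fixed magnetization}

Let $I=(-1-\rho,1-\rho)$. For $m\in I$, a step path $h$ and $t\ge h_k$, define
\[
\Psi(h,m)=\inf_{b\in\R}\{T_{h,t}\Lambda(b)-mb\}-\tfrac12D_mt.
\]
This does not depend on $t$, because $\log\E e^{\Lambda(x+\sqrt rZ)}=\Lambda(x-\rho r)+Dr/2$. In this notation $\cE(q)=\sup_h\{\Psi(h,0)+\frac12\int qh\}$.

Each step of~\eqref{eq:rec} preserves smoothness and positivity of the second derivative, and $T_{h,t}\Lambda-\Lambda$ is bounded. So $(T_{h,t}\Lambda)'$ is a diffeomorphism from $\R$ onto $I$, and the infimum is attained at a unique $b$. Let $\pi$ be the response path of the tilted chain for $(\Lambda,h,t)$ started at this $b$. By~\eqref{eq:deriv},
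\[
\partial_{h_j}\Psi(h,m)=-\tfrac12(\zeta_{j+1}-\zeta_j)\pi_j.
\]

The next lemma is the concavity property of~\cite{BM}. Our proof combines the Hessian criterion of~\cite{CIM} with total positivity~\cite{Kar} and a classical comparison of martingale diffusions (see~\cite{Hob}).

\begin{lemma}\label{lem:concave}
For all step paths $h,h'$ and all $m\in I$, with $\pi$ computed at $(h,m)$,
\[
\Psi(h',m)\le\Psi(h,m)-\frac12\int_0^1\pi\,(h'-h).
\]
\end{lemma}

\begin{proof}
Put the paths on a common partition. By continuity of $\Psi$ and $\pi$, it suffices to show that $\Psi(\cdot,m)$ is concave on the open cone $0<h_0<\dots<h_k$, where it is smooth. Fix $t>h_k$.

For $0\le r\le t$ let $\Phi(r,\cdot)=T_{(h-r)_+,\,t-r}\Lambda$, and let $\zeta(r)=\zeta_j$ on $[h_{j-1},h_j)$. Then
\[
\partial_r\Phi+\tfrac12\big(\Phi_{xx}+\zeta\,\Phi_x^2\big)=0.
\]
The tilted chain is the diffusion $d\mathsf y_r=\zeta(r)\Phi_x(r,\mathsf y_r)\,dr+d\mathsf B_r$, driven by a Brownian motion $\mathsf B$ and observed at the times $h_j$. The process $\mg_r=\Phi_x(r,\mathsf y_r)$ is a martingale in $I$, with $\mg_0=m$ and
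\[
d\mg_r=\mathsf c(r,\mg_r)\,d\mathsf B_r,\qquad\mathsf c(r,\Phi_x(r,x))=\Phi_{xx}(r,x).
\]
The conjugate $\Phi^*(r,m)=\inf_x\{\Phi(r,x)-mx\}$ satisfies $\partial_m^2\Phi^*=-1/\mathsf c$. For $r\le h_j$ put
\[
J_j(r,m)=\E[\mg_{h_j}^2\mid\mg_r=m],\qquad\text{so that }\pi_j=J_j(0,m).
\]

\emph{Step 1: $J_j(r,\cdot)$ is convex.} It suffices to show that the transition of $\mg$ from $r$ to $r'$ preserves convexity when $\zeta$ is constant on $[r,r')$. The transition density of $\mathsf y$ then has the form $K(x,y)=A(x)B(y)e^{xy/(r'-r)}$ with $A,B>0$. It is totally positive: $\det[K(x_a,y_b)]_{a,b\le3}\ge0$ for increasing triples. A function $g$ is a convex function of $\Phi_x(r',\cdot)$ exactly when
\[
\det\big[\,1,\ \Phi_x(r',y_b),\ g(y_b)\,\big]_{b\le3}\ge0\qquad\text{for all }y_1<y_2<y_3.
\]
The kernel $K$ maps $1$ to $1$ and $\Phi_x(r',\cdot)$ to $\Phi_x(r,\cdot)$. By the integral Cauchy--Binet formula, $Kg$ satisfies the same condition at time $r$.

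\emph{Step 2: $\partial_{h_i}\pi_j\le0$ for $i\ne j$.} By~\eqref{eq:deriv} and the envelope theorem,
\[
\partial_{h_i}\Phi^*(r,m)=-\tfrac12(\zeta_{i+1}-\zeta_i)J_i(r,m)\mathbf 1_{\{r<h_i\}}\qquad(r\ne h_i).
\]
Lower $h_i$ slightly and mark the new objects with a tilde. By Step 1, $\tilde\Phi^*-\Phi^*$ is convex in $m$, so $\tilde{\mathsf c}\ge\mathsf c$. We have $\partial_rJ_j+\frac12\mathsf c^2\partial_m^2J_j=0$. By It\^o's formula, the bounded process $J_j(r,\tilde\mg_r)$ has drift $\frac12(\tilde{\mathsf c}^2-\mathsf c^2)\partial_m^2J_j\ge0$. It is thus a submartingale, and
\[
\tilde\pi_j=\E\,\tilde\mg_{h_j}^2\ge J_j(0,m)=\pi_j.
\]

\emph{Step 3: $\sum_i\partial_{h_i}\pi_j\ge0$.} Add $\eps>0$ to $t$ and to every $h_i$. Then $\tilde\Phi(r+\eps,\cdot)=\Phi(r,\cdot)$. By Step 1 and Jensen's inequality,
\[
\tilde\pi_j=\E J_j(0,\tilde\mg_\eps)\ge J_j(0,m)=\pi_j.
\]

By Steps 2 and 3, the Hessian $(\Psi_{ij})$ in $h$ has nonnegative off-diagonal entries and nonpositive row sums. Hence, for every vector $e$,
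\[
\sum_{i,j}\Psi_{ij}e_ie_j=\sum_j\Big(\sum_i\Psi_{ij}\Big)e_j^2-\sum_{i<j}\Psi_{ij}(e_i-e_j)^2\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

Fix $q\in\cQ$ and $\eps>0$, and take $n=N$. Let $h$ range over the step paths on the partition of $q$. Let $z(\gamma)\in\R^N$ have independent coordinates, each a cascade field with path $h$, starting point $0$ and $t=h_k$. For $\nu\in[0,\alpha]$, let $\cH_{N,\nu}$ be $\cH_N$ with a Poisson$(\nu N)$ number of constraints. Define
\begin{align*}
F(\nu,h,\bx)&=\E\log\sum_\gamma v_\gamma\sum_{\sigma\in\Omega_N}e^{\cH_{N,\nu}(\sigma)+\tau\cdot z(\gamma)+\cG_\bx(\sigma)}-\frac N2D_{\mu_N}h_k,\\
\Gamma(\nu,h,\bx)&=F(\nu,h,\bx)+\frac N2\int qh-N\nu\big(V_f(q,D)+\eps\big)-\Pi(\bx).
\end{align*}

\emph{Step 1: $\Gamma$ has a maximizer with $h$ bounded uniformly in $N$.} Apply the recursion to the bound $\log\sum_{\Omega_N}e^{\tau\cdot z}\le N\log2+\max_{\Omega_N}\tau\cdot z$. By a union bound, each level $j\ge1$ adds at most
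\[
N\log2/\zeta_j+\tfrac N2D_{\mu_N}\zeta_j(h_j-h_{j-1}).
\]
Level $0$ contributes at most $2N\sqrt{h_0}$. Since $\sum_{j\ge1}\zeta_j(h_j-h_{j-1})=h_k-\int h$, we get
\[
\Gamma(\nu,h,\bx)\le CN(1+\sqrt{h_0})-\frac N2(D_{\mu_N}-q_k)\int h.
\]
Now $D_{\mu_N}\to D>q_k$ and $\int h\ge(1-\zeta_k)h_k$, while $\Gamma(0,0,\one)\ge-CN$. This proves the claim. Let $(\nu,h,\bx)$ be a maximizer.

\emph{Step 2: $\nu=0$ for large $N$.} Suppose that $\nu>0$ along a subsequence. By Lemma~\ref{lem:GG}, along a further subsequence the array $R$ converges to one satisfying (G), with diagonal $D$. Let $q'$ be its quantile function.

Moving $h$ in the direction $\mathbf 1_{[\zeta_j,1)}$ cannot increase $\Gamma$. By integration by parts, this says
\[
\E\big\langle R_{12}\mathbf 1\{\gamma^1\wedge\gamma^2\ge j\}\big\rangle\ge\int_{\zeta_j}^1q.
\]
By (C2), applied conditionally on the constraints and the perturbation, the event on the left has probability $1-\zeta_j$. Hence $\int_{\zeta_j}^1q'\ge\int_{\zeta_j}^1q$ for all $j$, and~\eqref{eq:tail} gives $V_f(q',D)\le V_f(q,D)$.

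Since $\nu>0$, we also have $\partial_\nu\Gamma\ge0$. Differentiating in the Poisson mean adds one fresh constraint $(w,Y)$, so
\[
\E\log\langle e^{f(\rho w+Y(\sigma))}\rangle\ge V_f(q,D)+\eps.
\]
Given the replicas, $(Y(\sigma^\ell))_\ell$ is Gaussian with covariance $R$. By Lemma~\ref{lem:cont}, (G) and (C1), the left side converges to $\lim_iV_f((q')^i,D)=V_f(q',D)$. This is a contradiction.

\emph{Step 3: conclusion.} For every $b$ we have
\[
\sum_{\sigma\in\Omega_N}e^{\tau\cdot z}\le e^{-bN\mu_N}\prod_ie^{\Lambda(z_i+b)}.
\]
So by (C1), Step 2 and~\eqref{eq:pertsmall},
\[
\frac1N\max\Gamma\le T_{h,h_k}\Lambda(b)-b\mu_N-\frac12D_{\mu_N}h_k+\frac12\int qh+o(1).
\]
Pass to a subsequence along which $h$ converges, and then optimize over $b$. This gives $\limsup N^{-1}\max\Gamma\le\cE(q)$. On the other hand,
\[
\max\Gamma\ge\Gamma(\alpha,0,\one)=\E\log\cW_N-N\alpha(V_f(q,D)+\eps)+o(N).
\]
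Since $q$ and $\eps$ were arbitrary, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}

Fix $\theta>\liminf N^{-1}\E\log\cW_N$. We show that $\theta\ge\cP_f$. For $\lambda>0$ consider the model on the whole cube with free energy
\[
F_N(\bx)=\E\log\sum_{\sigma\in\Sigma_N}\exp\{\cH_N(\sigma)-\lambda N\mu(\sigma)^2+\cG_\bx(\sigma)\}.
\]

\emph{Step 1: choice of $N$ and $\bx$.} Inequality~\eqref{eq:spheres} also holds for $\cH_N$, with the matrix of the $g_a$ in place of $\mathbf X$. Sum it over all spheres against the penalty. Since $\max_{\eps\ge0}(K\sqrt\eps-\lambda N\eps^2)\le K^{4/3}(\lambda N)^{-1/3}$, we get
\[
F_N(0)\le\E\log\cW_N+CN\lambda^{-1/3}+o(N).
\]
So for each large $\lambda$ there is $\theta'<\theta$ with $F_n(0)\le\theta'n$ for infinitely many $n$. Fix such a $\lambda$ until Step 5.

For these $n$, let $(N,\bx)$ maximize $F_N(\bx)-\theta N-\Pi(\bx)$ over $\eps_0n\le N\le n$ and all $\bx$. The perturbation has the same scale $n$ for all these $N$. At $N=n$ the objective is at most $(\theta'-\theta)n+8s^2$. At $N=\lceil\eps_0n\rceil$ and $\bx=\one$ it is at least $-C\eps_0n-O(s^2)$. For small fixed $\eps_0$ and large $n$, the maximizer therefore has $N<n$, and so
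\begin{equation}\label{eq:increment}
F_{N+1}(\bx)-F_N(\bx)\le\theta.
\end{equation}
Let $\langle\cdot\rangle$ be the Gibbs average at $(N,\bx)$. We pass to subsequences freely. By Lemma~\ref{lem:GG}, $\mu(\sigma)$ converges in probability to a constant, again called $\mu$. The array $R$ converges to one satisfying (G), with diagonal $D_\mu$ and quantile function $q$.

\emph{Step 2: the covariance of the cavity field.} Define
\[
Q_{\ell\ell'}=\frac1N\sum_{a\le M}f_a'(Y_a^\ell)f_a'(Y_a^{\ell'}),\qquad
A=\frac1N\sum_{a\le M}f_a''(Y_a),\qquad
B=\frac1N\sum_{a\le M}Y_af_a'(Y_a).
\]
Each is bounded by $CM/N$. We may assume that they converge in law jointly with $R$, and we use the same letters for the limits.

Each of $Q_{12},Q_{11},A,B$ has the form $U=N^{-1}\sum_a\varphi(w_a,Y_a^1,Y_a^2)$ with $\varphi$ bounded and continuous. The Mecke formula for Poisson processes gives, for continuous $\chi$,
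\[
\E\langle U\chi(R_{12})\rangle=\alpha\,\E\frac{\big\langle\varphi(w,Y^1,Y^2)\,\chi(R_{12})\,e^{f(\rho w+Y^1)+f(\rho w+Y^2)}\big\rangle}{\langle e^{f(\rho w+Y)}\rangle^2},
\]
where $(w,Y)$ is a fresh constraint. Up to $O(1/N)$, the second moment $\E\langle U^2\rangle$ is $\alpha^2$ times the analogous expression with two fresh constraints, two factors $\varphi$ and no $\chi$.

Consider two tilted chains for $(f,q^i,D_\mu)$ that start at $\rho w$ and separate after step $j$. Let $\varphi^i$ be the function equal on $[\zeta_j,\zeta_{j+1})$ to $\E\varphi(w,y^1-\rho w,y^2-\rho w)$, where $y^1,y^2$ are the endpoints. By Lemma~\ref{lem:cont}, (G) and (C2), the limiting variables satisfy
\begin{equation}\label{eq:moments}
\E[U\chi(R_{12})]=\alpha\lim_i\int\varphi^i\chi(q^i),\qquad\E[U^2]=\alpha^2\lim_i\int(\varphi^i)^2.
\end{equation}
The second identity uses the independence of the chains of the two constraints, given $j$.

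If $\varphi$ does not depend on its last argument, then $\varphi^i$ is constant and $\E U^2=(\E U)^2$. So $A$, $B$ and $\bar h:=Q_{11}$ are constants. Let $\bar h^i$ be the constant $\alpha\varphi^i$ associated with $Q_{11}$; then $\bar h^i\to\bar h$.

For $U=Q_{12}$, the function $h^i:=\alpha\varphi^i$ is $\alpha$ times an averaged response path. So it is a step path bounded by $\bar h^i$, and it has the form $\hat h_i\circ q$. By Helly's theorem we may assume that $h^i\to h=\hat h\circ q$ almost everywhere. Now~\eqref{eq:moments} says that
\[
\E[Q_{12}\mid R_{12}]=\hat h(R_{12}),\qquad\E Q_{12}^2=\E\,\hat h(R_{12})^2.
\]
Hence $Q_{\ell\ell'}=\hat h(R_{\ell\ell'})=\lim_i\hat h_i(R_{\ell\ell'})$ almost surely for $\ell\ne\ell'$. By (G), the pair of arrays $(R,Q)$ is the limit in law of the cascade arrays with paths $(q^i,h^i)$ and diagonals $(D_\mu,\bar h^i)$.

Finally, integration by parts in the $g_a$ gives $\E\langle B\rangle=\E\langle R_{11}(A+Q_{11})-R_{12}Q_{12}\rangle$ at finite $N$. In the limit,
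\begin{equation}\label{eq:B}
B=D_\mu(A+\bar h)-\int qh.
\end{equation}

\emph{Step 3: adding a spin.} Call the new spin $\sigma_0$, let $\tau_0=\sigma_0-\rho$, and mark quantities of the larger system by $+$. With fresh standard Gaussians $\tilde g_a$,
\[
Y_a^+=\sqrt{\tfrac N{N+1}}\,Y_a+\frac{\tilde g_a\tau_0}{\sqrt{N+1}}.
\]
The larger system also has $M'$ further constraints, where $M'$ is Poisson$(\alpha)$.

The means and covariances of the two perturbations differ by $O(s^2/N)=o(1)$. By Gaussian interpolation, replacing one by the other changes the free energy, and the expected Gibbs average of any bounded function of two replicas, by $o(1)$. Thus
\[
F_{N+1}(\bx)-F_N(\bx)=\E\log\Big\langle\sum_{\sigma_0}e^{\Delta+\Delta'}\Big\rangle+o(1),
\]
where $\Delta'=\sum_{M<a\le M+M'}f_a(Y_a^+)$ and
\[
\Delta=\sum_{a\le M}\big[f_a(Y_a^+)-f_a(Y_a)\big]-\lambda\big[(N+1)\mu^+(\sigma,\sigma_0)^2-N\mu(\sigma)^2\big].
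\]
Given the smaller system and the spins, $\Delta$ is a $C\sqrt{M/N}$-Lipschitz function of $(\tilde g_a)$ with mean $O(1+M/N)$. Also $|\Delta'|\le CM'$. This gives the exponential moments required by Lemma~\ref{lem:cont}.

Let $z(\sigma)=N^{-1/2}\sum_{a\le M}\tilde g_af_a'(Y_a(\sigma))$, which is conditionally Gaussian with covariance $Q$. We apply Taylor's formula, whose errors are uniform in $Y_a$ because $f'$ has compact support. Together with the law of large numbers for the $\tilde g_a^2$, it gives
\begin{align*}
\Delta&=\tau_0z+\tfrac12\tau_0^2A-\tfrac12B-2\lambda\mu\tau_0+\lambda\mu^2+o_\P(1)\\
&=\tau_0(z+b)+c_0+o_\P(1).
\end{align*}
In the second line we used $\tau_0^2=D-2\rho\tau_0$ and set
\begin{equation}\label{eq:bc}
b=-\rho A-2\lambda\mu,\qquad c_0=\tfrac12(DA-B)+\lambda\mu^2.
\end{equation}
Note that $\sum_{\sigma_0}e^{\tau_0y}=e^{\Lambda(y)}$. Write $\Phi_i=T_{h^i,\bar h^i}\Lambda$. The field $z$ and the $M'$ fresh constraints are conditionally independent. So Lemma~\ref{lem:cont}, Step 2 and the additivity in (C1) turn~\eqref{eq:increment} into
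\begin{equation}\label{eq:theta}
\theta\ge\alpha V_f(q,D_\mu)+\lim_i\Phi_i(b)+c_0.
\end{equation}

\emph{Step 4: symmetry between sites.} Consider the system with $N+1$ spins, its own perturbation, and only the first $M$ constraints. Its law is invariant under permutations of the coordinates. So, for continuous $\chi$,
\[
\E\langle\tau_0\rangle^+=\E\langle\mu^+\rangle^+,\qquad
\E\langle\tau_0^1\tau_0^2\chi(R_{12}^+)\rangle^+=\E\langle R_{12}^+\chi(R_{12}^+)\rangle^+.
\]
Up to $o(1)$, these are averages in the smaller system tilted by $e^\Delta$. Let $m_i=\Phi_i'(b)$, and let $\pi^i$ be the response path for $(\Lambda,h^i,\bar h^i)$ started at $b$. On the cascade, the mean of $\tau_0$ given the field $y$ is $\Lambda'(y)$. By Lemma~\ref{lem:cont} and (C2), the two identities become
\[
m_i\to\mu,\qquad\int\pi^i\chi(q^i)\to\int q\,\chi(q).
\]
Each $\pi^i$ is a bounded step path and a function of $q$. So we may assume that $\pi^i$ converges almost everywhere to a function of $q$. Since $\chi$ is arbitrary, this limit is $q$ itself.

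\emph{Step 5: conclusion.} We first bound $\mu$. By Jensen's inequality and convexity,
\[
(1-\rho)|b|\le\Lambda(b)\le\Phi_i(b)\le\Phi_i(0)+bm_i.
\]
We have $\bar h^i\le\alpha\|f'\|_\infty^2$ and $|A|\le\alpha\|f''\|_\infty$. So $\Phi_i(0)$ and $b\mu=-\rho A\mu-2\lambda\mu^2$ are bounded above independently of $\lambda$. It follows that $b$ is bounded, and by~\eqref{eq:bc}, $|\mu|\le C/\lambda$ with $C$ independent of $\lambda$. In particular $\mu\in I$ for large $\lambda$.

The point $b$ attains the infimum that defines $\Psi(h^i,m_i)$. By Lemma~\ref{lem:concave}, for every step path $h'$,
\begin{align*}
\Phi_i(b)&=\Psi(h^i,m_i)+m_ib+\tfrac12D_{m_i}\bar h^i\\
&\ge\Psi(h',m_i)+\tfrac12\int\pi^i(h'-h^i)+m_ib+\tfrac12D_{m_i}\bar h^i.
\end{align*}
Let $i\to\infty$, using Step 4 and the continuity of the concave function $\Psi(h',\cdot)$ on $I$. By~\eqref{eq:B} and~\eqref{eq:bc},
\[
c_0+\mu b+\tfrac12D_\mu\bar h-\tfrac12\int qh=-\lambda\mu^2.
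\]
Substituting into~\eqref{eq:theta}, we find that for every step path $h'$,
\[
\theta\ge\alpha V_f(q,D_\mu)+\Psi(h',\mu)+\frac12\int qh'-\lambda\mu^2.
\]
Now let $\lambda\to\infty$. Then $\mu\to0$ and $\lambda\mu^2\to0$. Along a subsequence, $q$ converges in $L^1$ to a nondecreasing $q_\infty\le D$. Passing to the limit and then taking the supremum over $h'$ gives
\[
\theta\ge\alpha V_f(q_\infty,D)+\cE(q_\infty).
\]
By~\eqref{eq:allpaths}, $\theta\ge\cP_f$.\qed

\section{From the planted model to the random model}\label{sec:transfer}

Let $\P_{\rm pl}$ be the planted law of $(\sigma^*,\mathbf X)$. Let $\P_{\rm r}$ be the law of $(\sigma,\mathbf X)$ in Theorem~\ref{thm:radius}. For $0<\alpha<\alpha_c$, the ratio $|S|/\E|S|$ converges in law to a lognormal variable. For Gaussian disorder this is~\cite[Theorem~1.2(b)]{DGHL}; its second-moment hypothesis was verified for all $\alpha<\alpha_c$ in~\cite{ALS}. We need only the following standard consequence.

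\begin{lemma}\label{lem:transfer}
Let $0<\alpha<\alpha_c$. If $\P_{\rm pl}(A_N)\to0$, then $\P_{\rm r}(A_N)\to0$.
\end{lemma}

\begin{proof}
The density of $\P_{\rm pl}$ with respect to $\P_{\rm r}$ is $\P(S\ne\emptyset)\,|S|/\E|S|$. Hence, for $\eps>0$,
\[
\P(S\ne\emptyset)\,\P_{\rm r}(A_N)\le\P(|S|<\eps\E|S|)+\P_{\rm pl}(A_N)/\eps.
\]
Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:entropy}]
Combine Lemma~\ref{lem:planted}(i) and (ii) with Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:radius}]
(a) If $\alpha<\alpha_\iso(\beta)$, then $\alpha<\alpha_*(\beta')$ for some $\beta'\le\beta$. By Theorem~\ref{thm:entropy}, with high probability there are solutions at distance $\lfloor\beta'N\rfloor$ from $\sigma$.

Suppose $\alpha>\alpha_\iso(\beta)$, and take $\delta$ from Lemma~\ref{lem:planted}(iii). Lemma~\ref{lem:planted}(ii) applies at every point of $[\delta,\beta]$, and finitely many of its neighborhoods cover this interval. So $\rad(\sigma^*)>\beta N$ with high probability in the planted model. Now apply Lemma~\ref{lem:transfer}.

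(b) If $\beta<\beta_*(\alpha-)$, then $\beta<\beta_*(\alpha')$ for some $\alpha'<\alpha$, and so $\alpha_\iso(\beta)\le\alpha'<\alpha$. If $\beta_*(\alpha)<\beta\le1/2$, then $\alpha_\iso(\beta)>\alpha$. Part (a) gives both bounds, except for the upper bound when $\beta_*(\alpha)=1/2$. That case is immediate, since $S=-S$ implies $\rad(\sigma)\le N/2$ whenever $|S|>2$. A monotone function has at most countably many discontinuities, which gives the last claim.

(c) Use the trial path $q=0$. It shows that $\alpha_*(\beta)\le\alpha_1(\beta):=H(\beta)/(-V(0))$. For $\beta<1/2$, the strict form of Jensen's inequality gives
\[
V(0)=\E\log\P\big(|\rho w+\sqrt DZ|\le\kappa\mid w\big)<\log\big(p_2(\beta)/p\big).
\]
The function $G$ in~\eqref{eq:G} is nonpositive on $(0,\beta_c]$, so $\alpha_1<\alpha$ on this interval. Moreover $\alpha_1$ is continuous, and $\alpha_1(\beta)\to0$ as $\beta\to0$ by~\eqref{eq:boundary}. Hence there is $\eps\in(0,1/2-\beta_c)$ with $\alpha_1\le\alpha-\eps$ on $(0,\beta_c+\eps]$. Therefore
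\[
\beta_*(\alpha-)\ge\beta_*(\alpha-\eps)\ge\beta_c+\eps.\qedhere
\]
\end{proof}

\end{document}
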